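\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal U}
\newcommand{\ZU}{\mathcal Z}
\newcommand{\cat}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Gr}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathsf A}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\qd}{\mathsf d}
\newcommand{\bb}{\mathsf b}
\newcommand{\mt}{\mathsf t}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\ang}[1]{\langle #1\rangle}
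\newcommand{\qn}[1]{\{#1\}}

\begin{document}

\title{A short proof that non-restricted quantum groups give relative spherical categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geer and Patureau-Mirand proved that the weight modules over a non-restricted
quantum group at an odd root of unity form a relative spherical category.  This
is the source of their Turaev--Viro and Kashaev type invariants of 3-manifolds.
We give a short proof of this theorem, for every simple Lie algebra and with the
formula for the modified dimension.  The proof rests on one linear form, the
coefficient of the top PBW monomial, and on a count of degrees.
\end{abstract}

\maketitle

\section*{Introduction}

The Turaev--Viro state sum weights the edges of a triangulation by quantum
dimensions.  For the non-restricted quantum group $\U$ of De~Concini and Kac
\cite{DK}, the generic simple modules have quantum dimension zero.  Geer and
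Patureau-Mirand \cite{GP13} use a modified dimension $\qd$ instead, and they
collect the properties it needs in the notion of a relative $\Gr$-spherical
category.  From any such category with basic data they construct Turaev--Viro and
Kashaev type invariants and a homotopy quantum field theory.  The main theorem that
connects these constructions with quantum groups is the last one of \cite{GP13}:
\emph{the category $\D$ of finite dimensional weight modules over $\U$ is relative
$\Gr$-spherical and has basic data.}  We reprove that theorem in full
(Theorem~\ref{T:main}).  The general topological constructions, which take it as
input, are not reproved here.

The difficulty is to construct $\qd$ on all generic simple modules, including
those without a highest weight, and to show that left and right agree.  The proof
in \cite{GP13} shows that typical modules are ambidextrous, builds a braiding and
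a twist for the unrolled quantum group, and evaluates an open Hopf link.  It then
extends $\qd$ by a general theorem on traces, and obtains $\qd(V)=\qd(V^*)$ from
the tensor product rule of \cite{DPRR} and an argument about characters of
$\Gr$.  A later proof \cite{GP18} starts from the one-sided trace of \cite{GKP}
and makes it two-sided with the help of the quantum coadjoint action.  That proof
is the one invoked in the recent paper \cite[Proposition~5.13]{CGHP}.

Our argument has three steps.  Let $\phi$ be the coefficient of the top PBW
monomial.
\begin{enumerate}
\item For degree reasons, only one term of a coproduct survives when $\phi$ is
  applied to either factor.  This makes $\phi$ a left and a right integral,
  twisted by the pivot, over all of $\Gr$ at once (Lemma~\ref{L:int}).
\item If $y$ is a skew-primitive generator, then $\phi([y,\cdot])$ is again such an
  integral, and so it vanishes.  Thus $\phi$ is symmetric (Lemma~\ref{L:sym}).
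\item A form with these two properties is a two-sided trace on projective modules
  (Proposition~\ref{P:trace}).
\end{enumerate}
Evaluating $\phi$ on a single element then gives the formula for $\qd$
(Proposition~\ref{P:torus}).  Beyond the basic structure of $\U$, recalled in
Theorem~\ref{T:PBW}, we use only the uniqueness of integrals on a finite
dimensional Hopf algebra.  We use no $R$-matrix, coadjoint action, tensor product
rule or existence theorem for traces.  Even generic semi-simplicity is proved along
the way.

Several ingredients are due to others.  The idea of obtaining a modified trace from
an integral is that of Beliakova, Blanchet and Gainutdinov \cite{BBG}, who also
identify the integral with a top coefficient for finite dimensional quantum groups
of type $ADE$.  Ha \cite{Ha} and Fontalvo Orozco and Gainutdinov \cite{FG} extend
the idea to Hopf group-coalgebras, with examples coming from $\mathfrak{sl}_2$.
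Step~(3) is a condensed form of the argument of \cite{BBG,Ha}.  The form $\phi$ on
$\U$, and its symmetry, appear in Brown, Gordon and Stroppel \cite[Section~6]{BGS},
who follow Friedlander and Parshall \cite{FP} and check symmetry by a calculation
on PBW monomials.  Lemma~\ref{L:ambi} belongs to the theory of \cite{GPV}, and
Lemma~\ref{L:scalar} is a classical reduction to rank one (compare
\cite{FP,DK,HY}).  What we add is the use of step~(1) on the whole non-restricted
quantum group, and the deduction of the theorem from it.  This deduction also
bypasses the cointegral, the unimodularity and the non-degeneracy of the integral,
which enter in \cite{BBG,Ha}.  All the lemmas are proved below.

\section{Relative $\Gr$-spherical categories}\label{S:cat}

In this section we recall the definitions of \cite{GP13} for categories of modules,
and explain why it is enough to construct a trace.

\subsection{Pivotal categories of modules}
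Let $H$ be a complex Hopf algebra with a group-like element $p$ such that
$S^2(x)=pxp^{-1}$.  Let $\cat$ be a category of finite dimensional $H$-modules that
contains the trivial module and is closed under sums, subquotients, tensor products
and duals.  It is pivotal: $\ev_W$ and $\coev_W$ are the usual maps, and
$$\ev'_W(w\otimes\xi)=\xi(pw),\qquad
\coev'_W(1)=\textstyle\sum_j w_j^*\otimes p^{-1}w_j,$$
where $(w_j)$ and $(w_j^*)$ are dual bases.  For $f\in\End(V\otimes W)$ and
$f'\in\End(W\otimes V)$, closing the strand $W$ gives the partial traces
\begin{equation}\label{E:ptr}
\ptr_R(f)(v)=\sum_j(\Id\otimes w_j^*p)f(v\otimes w_j),\qquad
\ptr_L(f')(v)=\sum_j(w_j^*\otimes\Id)f'(p^{-1}w_j\otimes v),
\end{equation}
which are module endomorphisms of $V$.  If $V$ is simple and $f\in\End(V)$, we
write $f=\ang f\Id_V$.

\subsection{Ambidextrous pairs and traces}
Let $\A$ be a class of simple objects, closed under duals.  Let $\Gamma\subset S^2$
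be a ribbon graph whose edges are colored by $\A$.  Cutting an edge of color $V$
turns $\Gamma$ into a planar graph that represents an endomorphism $\Gamma_V$ of
$V$.  Let $\qd:\A\to\C^\times$ be constant on isomorphism classes and satisfy
$\qd(V)=\qd(V^*)$.  The pair $(\A,\qd)$ is \emph{t-ambi} if, for each connected
trivalent $\Gamma$, the number $\qd(V)\ang{\Gamma_V}$ is the same for all edges.

A \emph{trace} on projective objects is a family of linear forms
$\mt_P:\End(P)\to\C$, for $P$ projective, such that
$$\mt_P(f'f)=\mt_Q(ff'),\qquad \mt_{P\otimes W}=\mt_P\circ\ptr_R,\qquad
\mt_{W\otimes P}=\mt_P\circ\ptr_L$$
for all $f:P\to Q$, $f':Q\to P$ with $P,Q$ projective, and all objects $W$.

\begin{lemma}\label{L:ambi}
Suppose that the objects of $\A$ are projective and that $\mt$ is a non-zero trace.
Set $\qd(V)=\mt_V(\Id_V)$.  Then $(\A,\qd)$ is t-ambi.
\end{lemma}

\begin{proof}
By cyclicity, $\qd$ is constant on isomorphism classes.  Let $V\in\A$.  Any
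projective $P$ is a retract of $V\otimes W$ with $W=V^*\otimes P$, because the
surjection $\ev'_V\otimes\Id_P$ splits.  So every value of $\mt$ has the form
$\mt_{V\otimes W}(f)=\qd(V)\ang{\ptr_Rf}$, and therefore $\qd(V)\neq0$.

For $V,V'\in\A$ and $f\in\End(V\otimes V')$ we have
\begin{equation}\label{E:two}
\qd(V)\ang{\ptr_Rf}=\mt_{V\otimes V'}(f)=\qd(V')\ang{\ptr_Lf}.
\end{equation}
When $V'=V^*$ and $f=\coev_V\ev'_V$, both partial traces are identities.  Hence
$\qd(V)=\qd(V^*)$.  In particular, $\qd(V)\ang{\Gamma_V}$ is unchanged if we read
the cut edge backwards, with color $V^*$.

Let $e$ and $e'$ be distinct edges that border a common face of $\Gamma$.  Join them
by an arc in that face and remove a thin disk around the arc.  Read $e$ and $e'$ in
parallel directions, with colors $V$ and $V'$.  Up to exchanging their names, the
remaining graph represents some $f\in\End(V\otimes V')$.  Restoring $e'$ gives
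$\Gamma_V=\ptr_Rf$, and restoring $e$ gives $\Gamma_{V'}=\ptr_Lf$.  By
\eqref{E:two}, the two edges give the same number.  Consecutive edges at a vertex
border a common face, so the lemma follows from the connectedness of $\Gamma$.
\end{proof}

\subsection{Relative $\Gr$-spherical categories and basic data}
Suppose that $\cat=\bigoplus_{g\in\Gr}\cat_g$ is graded by a group $\Gr$, so that
tensor products multiply degrees and duals invert them.  Let $\X\subset\Gr$ satisfy
$\X^{-1}=\X$, and suppose that no finite family of translates of $\X$ covers $\Gr$.
Let $\A$ be the class of simple objects whose degree is not in $\X$.

\begin{definition}[\cite{GP13}]\label{D:sph}
The category $\cat$ is \emph{$(\X,\qd)$-relative $\Gr$-spherical} if the following
hold.
\begin{enumerate}
\item For $g\notin\X$, the category $\cat_g$ is semi-simple and its set $I_g$ of
  classes of simple objects is finite.
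\item The pair $(\A,\qd)$ is t-ambi.
\item There is a function $\bb:\A\to\C$, invariant under isomorphism and duality,
  such that
  $$\bb(V)=\sum_{V_1\in I_g,\,V_2\in I_h}\bb(V_1)\bb(V_2)
  \dim\Hom(V,V_1\otimes V_2)$$
  whenever $g,h,gh\notin\X$ and $V\in I_{gh}$.
\end{enumerate}
\end{definition}

Choose representatives $V_i$ for the classes in $\A$, and define $i^*$ by
$V_{i^*}\simeq V_i^*$.  \emph{Basic data} consists of such representatives and of
isomorphisms $\omega_i:V_i\to V_{i^*}^*$ with
$\ev_{V_i}(\omega_{i^*}\otimes\Id)=\ev'_{V_{i^*}}(\Id\otimes\omega_i)$, that is,
\begin{equation}\label{E:basic}
\omega_{i^*}(u)(v)=\omega_i(v)(pu)\qquad(u\in V_{i^*},\ v\in V_i).
\end{equation}

\section{Quantum groups at a root of unity}\label{S:QG}

In Subsections~\ref{SS:U} and~\ref{SS:weight} we fix notation.  The trace is
constructed in Subsections~\ref{SS:top} and~\ref{SS:trace}, and it is evaluated on
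highest weight modules in Subsection~\ref{SS:dim}.  The section ends with the main
theorem.

\subsection{The quantum group $\U$ and its PBW basis}\label{SS:U}
Let $\g$ be a complex simple Lie algebra with simple roots
$\alpha_1,\dots,\alpha_n$, with $N$ positive roots, and with root and weight
lattices $L_R\subset L_W$.  Let $\rho$ be half the sum of the positive roots.  For a
root $\beta$ put $d_\beta=\ang{\beta,\beta}/2$, normalized to be $1$ on short roots.
For $\nu,\nu'\in L_R$, we write $\nu\le\nu'$ if $\nu'-\nu$ is a sum of simple roots
or zero.

Let $r\ge3$ be odd, and prime to $3$ if $\g=G_2$.  For $x\in\C$ put
$q^x=e^{2\pi ix/r}$ and $\qn x=q^x-q^{-x}$.  Each $q^{2d_\beta}$ is a primitive
$r$th root of unity.

The algebra $\U$ has generators $E_i$, $F_i$ and $K_\mu$ $(\mu\in L_W)$.  With
$K_i=K_{\alpha_i}$, the relations are $K_0=1$, $K_\mu K_\nu=K_{\mu+\nu}$, the quantum
Serre relations, and
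$$K_\mu E_iK_{-\mu}=q^{\ang{\mu,\alpha_i}}E_i,\qquad
K_\mu F_iK_{-\mu}=q^{-\ang{\mu,\alpha_i}}F_i,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{\qn{d_{\alpha_i}}}.$$
It is a Hopf algebra in which the $K_\mu$ are group-like and
$$\Delta E_i=1\otimes E_i+E_i\otimes K_i,\qquad
\Delta F_i=K_i^{-1}\otimes F_i+F_i\otimes1.$$
It is graded by $L_R$, with $\deg E_i=\alpha_i=-\deg F_i$ and $\deg K_\mu=0$.  Let
$\U^+$, $\U^-$, $\U^0$ be the subalgebras generated by the $E_i$, the $F_i$ and the
$K_\mu$, and let $\U^\pm_\nu$ denote the part of degree $\nu$.  Set
$$\sigma=2(r-1)\rho,\qquad p=K_{-\sigma}.$$
Conjugation by $p$ agrees with conjugation by $K_i$ on $E_i$ and $F_i$, so it equals
$S^2$.  This is the pivot used in \cite{GP13}.

Fix a reduced expression $s_{i_1}\cdots s_{i_N}$ for the longest element of the Weyl
group.  The positive roots are $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$.

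\begin{theorem}[\cite{DK}, {\cite[Proposition 5.6]{DKP}}; see also {\cite[Chapter 9]{CP}}]\label{T:PBW}
There are root vectors $E_\beta\in\U^+_\beta$ and $F_\beta\in\U^-_{-\beta}$, for
$\beta>0$, with the following properties.
\begin{enumerate}
\item Some algebra automorphism of $\U$ sends $(E_{i_j},F_{i_j},K_{i_j})$ to
  $(E_{\beta_j},F_{\beta_j},K_{\beta_j})$.
\item For $a\in\N^N$, the monomials $E^a=E_{\beta_1}^{a_1}\cdots E_{\beta_N}^{a_N}$
  form a basis of $\U^+$, and the monomials
  $F^a=F_{\beta_N}^{a_N}\cdots F_{\beta_1}^{a_1}$ form a basis of $\U^-$.  The
  products $F^aK_\mu E^{a'}$ form a basis of $\U$.
\item The elements $E_\beta^r$, $F_\beta^r$, $K_\mu^r$ are central and generate a
  Hopf subalgebra $\ZU$.
\end{enumerate}
\end{theorem}

Fix a set $R$ of representatives for $L_W/rL_W$, with $0\in R$.  Call
$F^aK_\mu E^{a'}$ \emph{reduced} if $\mu\in R$ and all entries of $a$ and $a'$ are
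less than $r$.  The $r^{2N+n}$ reduced monomials form a basis of $\U$ over $\ZU$.
Let $\tau=(r-1,\dots,r-1)$, so that $\deg E^\tau=\sigma=-\deg F^\tau$.

\subsection{Weight modules}\label{SS:weight}
Let $\Gr$ be the group of algebra maps $\ZU\to\C$, with product
$gh=(g\otimes h)\Delta$.  As a variety it is $\C^{2N}\times(\C^\times)^n$, so it is
irreducible.  For $g\in\Gr$ let $\U_g=\U\otimes_{\ZU,g}\C$.  The reduced monomials
form a basis of $\U_g$.  The coproduct induces algebra maps
$\Delta:\U_{gh}\to\U_g\otimes\U_h$, and $\U_1$ is a finite dimensional Hopf algebra.

A weight module is a $\U$-module on which $\U^0$ and $\ZU$ act diagonalizably.  Let
$\D$ be the category of finite dimensional weight modules.  Each $K_\mu^r$ is a
non-zero scalar in $\U_g$, so $\U^0$ acts diagonalizably on every $\U_g$-module.
Hence $\D=\bigoplus_g\D_g$, where $\D_g$ is the category of all finite dimensional
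$\U_g$-modules.  This is a $\Gr$-grading because $\ZU$ is a Hopf subalgebra.  Put
$$\X_0=\{g:\U_g\text{ is not semi-simple}\},\qquad \X=\X_0\cup\{g:g^2=1\}.$$
This $\X$ is the set in the theorem of \cite{GP13}, where $\X_0$ is described as the
complement of the unramified locus \cite[Proposition~5.5]{DPRR}.

\subsection{The top coefficient}\label{SS:top}
Let $\phi_g:\U_g\to\C$ be the coefficient of $F^\tau E^\tau$ in the basis of reduced
monomials.

\begin{lemma}\label{L:int}
For all $g,h\in\Gr$ and $x\in\U_{gh}$,
\begin{equation}\label{E:int}
(\phi_g\otimes\Id)\Delta(x)=\phi_{gh}(x)\,p^{-1},\qquad
(\Id\otimes\phi_h)\Delta(x)=\phi_{gh}(x)\,p.
\end{equation}
\end{lemma}

\begin{proof}
In $\U_g$, a PBW monomial is a multiple of the monomial obtained by reducing its
exponents modulo $r$.  The result can be $F^\tau E^\tau$ only if all root exponents
were at least $r-1$.  Therefore
\begin{equation}\label{E:van}
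\phi_g\big(\U^-_{-\gamma}\,\U^0\,\U^+_{\gamma'}\big)=0\quad\text{unless }
\gamma\ge\sigma\text{ and }\gamma'\ge\sigma.
\end{equation}
Take a reduced monomial $x=x^-K_\mu x^+$, with $x^-\in\U^-_{-\nu}$ and
$x^+\in\U^+_{\nu'}$.  Then $\nu,\nu'\le\sigma$.  The formulas for $\Delta F_i$ and
$\Delta E_i$ give
$$\Delta(x^-)\in\sum_{0\le\gamma\le\nu}\U^-_{-\gamma}\U^0\otimes\U^-_{\gamma-\nu},
\qquad
\Delta(x^+)\in\sum_{0\le\gamma'\le\nu'}\U^+_{\gamma'}\otimes\U^0\U^+_{\nu'-\gamma'}.$$
The terms with $\gamma=\nu$ and $\gamma'=\nu'$ are $x^-\otimes1$ and
$x^+\otimes K_{\nu'}$.  Those with $\gamma=0$ and $\gamma'=0$ are
$K_{-\nu}\otimes x^-$ and $1\otimes x^+$.  By \eqref{E:van}, the only term of
$\Delta(x)$ that can survive $\phi_g\otimes\Id$ is $x\otimes K_{\mu+\nu'}$, and the
only one that can survive $\Id\otimes\phi_h$ is $K_{\mu-\nu}\otimes x$.  Both are
killed unless $x=F^\tau E^\tau$.  In that case $K_{\mu+\nu'}=p^{-1}$ and
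$K_{\mu-\nu}=p$.
\end{proof}

We recall the theorem of Larson and Sweedler \cite{LS}: on a finite dimensional Hopf
algebra, the linear forms $\chi$ with $(\chi\otimes\Id)\Delta(x)=\chi(x)1$ for all
$x$ make up a one-dimensional space.

\begin{lemma}\label{L:sym}
We have $\phi_g(yx)=\phi_g(xy)$ for all $g\in\Gr$ and $x,y\in\U_g$.
\end{lemma}

\begin{proof}
It is enough to let $y$ run over a set of generators.  Conjugation by $K_\mu$
rescales each reduced monomial and fixes $F^\tau E^\tau$, so it preserves $\phi_g$.
This settles $y=K_\mu$.

Now let $y=F_i$ or $y=K_i^{-1}E_i$, and put $k=K_i^{-1}$.  In both cases
$\Delta y=y\otimes1+k\otimes y$, and $y$ commutes with $pk$.  We can write
$$y\otimes1=\Delta(y)-(1\otimes yk^{-1})\Delta(k)
=\Delta(y)-\Delta(k)(1\otimes k^{-1}y).$$
Set $\psi_g(x)=\phi_g(yx-xy)$.  Use the first expression to expand
$(y\otimes1)\Delta(x)$ and the second to expand $\Delta(x)(y\otimes1)$.  Then
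\eqref{E:int} gives
$$(\psi_g\otimes\Id)\Delta(x)=\psi_{gh}(x)\,p^{-1}
-\phi_{gh}(kx)\,yk^{-1}p^{-1}+\phi_{gh}(xk)\,p^{-1}k^{-1}y.$$
The last two terms cancel, so
\begin{equation}\label{E:psi}
(\psi_g\otimes\Id)\Delta(x)=\psi_{gh}(x)\,p^{-1}.
\end{equation}
Apply the theorem of Larson and Sweedler to the forms $\phi_1(p^{-1}\,\cdot\,)$ and
$\psi_1(p^{-1}\,\cdot\,)$ on $\U_1$.  It shows that $\psi_1$ is a multiple of
$\phi_1$.  But $\psi_1(F^\tau E^\tau)=0$, because conjugation by $K_i$ preserves
$\phi_1$ and multiplies $[y,F^\tau E^\tau]$ by $q^{\pm2d_{\alpha_i}}\neq1$.  Hence
$\psi_1=0$.  Taking $g=1$ in \eqref{E:psi}, we get $\psi_h=0$ for every $h$.
\end{proof}

\subsection{The trace}\label{SS:trace}
Let $P\in\D_g$ be projective.  Choose morphisms $\iota_i:P\to\U_g$ and
$\pi_i:\U_g\to P$ with $\sum_i\pi_i\iota_i=\Id_P$, and set
$$\mt_P(f)=\sum_i\phi_g\big(\iota_if\pi_i(1)\big).$$
For a projective object with several homogeneous components, add their
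contributions.

\begin{proposition}\label{P:trace}
The family $\mt$ is a well defined non-zero trace on the projective objects of $\D$.
\end{proposition}

\begin{proof}
Endomorphisms of $\U_g$ are right multiplications, so by Lemma~\ref{L:sym} the form
$u\mapsto\phi_g(u(1))$ on $\End(\U_g)$ is symmetric.  Let $f:P\to Q$ and
$f':Q\to P$, and let $\iota'_j,\pi'_j$ be the maps chosen for $Q$.  Then
$\mt_P(f'f)$ and $\mt_Q(ff')$ both equal the value of this form on
$\sum_{i,j}(\iota_if'\pi'_j)(\iota'_jf\pi_i)$.  This proves cyclicity.  The case
$P=Q$, $f'=\Id$ shows that $\mt$ does not depend on the choices.  Right
multiplication by $F^\tau E^\tau$ on $\U_g$ has trace $1$, so $\mt\ne0$.

By cyclicity and $\sum_i\pi_i\iota_i=\Id_P$, it suffices to check the partial trace
identities for $P=\U_g$ and $W\in\D_h$.  Write $\Delta(x)=x_{(1)}\otimes x_{(2)}$.
The vectors $1\otimes w_j$ generate $\U_g\otimes W$, because
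$x\otimes w=x_{(1)}\cdot(1\otimes S(x_{(2)})w)$.  By a dimension count they form a
basis over $\U_{gh}$.  So $\End(\U_g\otimes W)$ is spanned by the morphisms $f$ given
by
$$f(1\otimes w)=\xi(w)\;x\cdot(1\otimes w'),\qquad
\xi\in W^*,\ w'\in W,\ x\in\U_{gh},$$
and for these $\mt(f)=\phi_{gh}(x)\,\xi(w')$.  On the other hand, \eqref{E:ptr} gives
$\ptr_R(f)(1)=\xi(px_{(2)}w')\,x_{(1)}$.  By the first identity in \eqref{E:int},
$$\mt(\ptr_Rf)=\phi_g(x_{(1)})\,\xi(px_{(2)}w')=\phi_{gh}(x)\,\xi(w')=\mt(f).$$

In the same way $W\otimes\U_g$ is free over $\U_{hg}$ on the vectors $w_j\otimes1$,
because $w\otimes x=x_{(2)}\cdot(S^{-1}(x_{(1)})w\otimes1)$.  For
$f(w\otimes1)=\xi(w)\,x\cdot(w'\otimes1)$, the second identity in \eqref{E:int} gives
\[
\mt(\ptr_Lf)=\xi(p^{-1}x_{(1)}w')\,\phi_g(x_{(2)})=\phi_{hg}(x)\,\xi(w')=\mt(f).
\qedhere
\]
\end{proof}

\subsection{The modified dimension}\label{SS:dim}
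Let $T$ be the set of $g\in\Gr$ that vanish on all $E_\beta^r$ and $F_\beta^r$, and
fix $g\in T$.  Then $\U_g$ inherits the $L_R$-grading, and all its degrees are
$\le\sigma$.  We say that $\lambda\in L_W\otimes\C$ \emph{lies over} $g$ if
$g(K_\mu^r)=q^{r\ang{\lambda,\mu}}$ for all $\mu\in L_W$.  Such weights give $r^n$
distinct characters $K_\mu\mapsto q^{\ang{\lambda,\mu}}$, which are all the
characters of $\U^0$ that can occur in a $\U_g$-module.  A \emph{highest vector of
weight $\lambda$} is a non-zero vector killed by all $E_i$, on which $\U^0$ acts by
the character of $\lambda$.  Set
$$x_\beta=\ang{\lambda-(r-1)\rho,\beta},\qquad
c=\prod_{\beta>0}\prod_{m=1}^{r-1}\frac{\qn{md_\beta}}{\qn{d_\beta}^2}\neq0,\qquad
\Pi(\lambda)=c\prod_{\beta>0}\prod_{m=1}^{r-1}\qn{x_\beta+md_\beta}.$$

\begin{lemma}\label{L:scalar}
If $v$ is a highest vector of weight $\lambda$ in a $\U_g$-module, then
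$E^\tau F^\tau v=\Pi(\lambda)v$.
\end{lemma}

\begin{proof}
Put $v_0=v$ and $v_j=F_{\beta_j}^{r-1}v_{j-1}$.  Fix $j$, write $\beta=\beta_j$, and
let
$$\rho'=s_{i_1}\cdots s_{i_{j-1}}\rho=\rho-\beta_1-\dots-\beta_{j-1}.$$
Then $\ang{\rho',\beta_k}$ is negative for $k<j$ and positive for $k\ge j$, and
$\ang{\rho',\beta}=d_\beta$.  So among the degrees of the reduced monomials
$F^aK_\mu$, the form $\ang{\rho',\cdot}$ is largest on
$-(r-1)(\beta_1+\dots+\beta_{j-1})$.  It is larger still on the degree of
$E_\beta F_{\beta_{j-1}}^{r-1}\cdots F_{\beta_1}^{r-1}$.  This element of $\U_g$ is
therefore a combination of monomials $F^aK_\mu E^{a'}$ with $a'\ne0$, and so
$E_\beta v_{j-1}=0$.

Moreover, $K_\beta$ acts on $v_{j-1}$ by $q^{x_\beta+(r-1)d_\beta}$.  By
Theorem~\ref{T:PBW}(1), the usual $\mathfrak{sl}_2$ formula applies:
$$E_\beta F_\beta^mv_{j-1}
=\frac{\qn{md_\beta}\,\qn{x_\beta+(r-m)d_\beta}}{\qn{d_\beta}^2}\,
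F_\beta^{m-1}v_{j-1}.$$
Hence $E_\beta^{r-1}v_j$ is $v_{j-1}$ times the factor of $\Pi(\lambda)$ indexed by
$\beta$.  Apply this for $j=N,\dots,1$.
\end{proof}

\begin{proposition}\label{P:torus}
Let $g\in T$.  Then $\U_g$ is semi-simple if and only if $g(K_\beta^r)\ne\pm1$ for
all $\beta>0$.  In this case its simple modules are the highest weight modules
$V_\lambda$ with $\lambda$ over $g$, and
\begin{equation}\label{E:value}
\mt_{V_\lambda}(\Id)=\frac1{r^n\,\Pi(\lambda)}
=\frac1{c\,r^n}\prod_{\beta>0}\frac{\qn{x_\beta}}{\qn{rx_\beta}}.
\end{equation}
\end{proposition}

\begin{proof}
Since $q^{2d_\beta}$ has odd order $r$,
$$\prod_{m=0}^{r-1}\qn{x_\beta+md_\beta}=\qn{rx_\beta}
=g(K_\beta^r)-g(K_\beta^r)^{-1}.$$
So the condition on $g$ is equivalent to $\Pi(\lambda)\ne0$ for all $\lambda$ over
$g$.  (If the factor with $m=0$ vanishes for $\lambda$, then the factor with $m=r-2$
vanishes for $\lambda+\beta$, which also lies over $g$.)

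For $\lambda$ over $g$, define in $\U_g$
$$e_\lambda=r^{-n}\sum_{\mu\in R}q^{-\ang{\lambda,\mu}}K_\mu,\qquad
v_\lambda=e_\lambda E^\tau,\qquad V_\lambda=\U_g\,v_\lambda.$$
The element $e_\lambda$ is the idempotent for the character of $\lambda$.  As
$v_\lambda$ has the largest possible degree $\sigma$, it is a highest vector of weight
$\lambda$.  The $r^N$ vectors $F^av_\lambda$ with all $a_k<r$ form a basis of
$V_\lambda$.  For degree reasons $E^\tau$ kills all of them except
$F^\tau v_\lambda$, so $E^\tau V_\lambda\subset\C v_\lambda$.

Suppose that $\Pi$ vanishes at no weight over $g$.  A non-zero submodule of
$V_\lambda$ contains a highest vector $v$, since long products of the $E_i$ vanish in
$\U_g$.  By Lemma~\ref{L:scalar}, $v\in E^\tau V_\lambda\subset\C v_\lambda$.  Thus
$V_\lambda$ is simple and determines the character of $\lambda$.  We have found $r^n$
non-isomorphic simple modules of dimension $r^N$.  As $\dim\U_g=r^{2N+n}$, the algebra
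$\U_g$ is semi-simple and has no other simple modules.

Conversely, suppose that $\U_g$ is semi-simple, so that $V_\lambda$ is projective.  Let
$\iota:V_\lambda\to\U_g$ be the inclusion, and define $\pi:\U_g\to V_\lambda$ by
$\pi(x)=xF^\tau v_\lambda$.  Lemma~\ref{L:scalar} gives
$\pi\iota(v_\lambda)=e_\lambda E^\tau F^\tau v_\lambda=\Pi(\lambda)v_\lambda$.
Therefore
$$\Pi(\lambda)\,\mt_{V_\lambda}(\Id)=\mt(\pi\iota)=\mt(\iota\pi)
=\phi_g(F^\tau e_\lambda E^\tau)=r^{-n}.$$
This shows that $\Pi(\lambda)\neq0$ and proves \eqref{E:value}.
\end{proof}

\subsection{The relative spherical structure}
Let $\A$ be the class of simple modules whose degree is not in $\X$.  These modules are
projective, and we set $\qd(V)=c\,r^n\,\mt_V(\Id_V)$.

\begin{theorem}\label{T:main}
Let $\g$ be any complex simple Lie algebra, and let $r\geq3$ be odd, and prime to $3$ if
$\g=G_2$.  Then $\D$ is an $(\X,\qd)$-relative $\Gr$-spherical category with basic
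data.  On the simple modules whose degree lies in $T\setminus\X$,
\begin{equation}\label{E:d}
\qd(V_\lambda)=\prod_{\beta>0}
\frac{\qn{\ang{\lambda-(r-1)\rho,\beta}}}{\qn{r\ang{\lambda-(r-1)\rho,\beta}}}.
\end{equation}
Moreover, $\qd$ is the only function that satisfies \eqref{E:d} and makes $(\A,\qd)$
t-ambi.  In particular, it is the modified dimension of \cite{GP13}.
\end{theorem}

\begin{proof}
\emph{The set $\X$.}  It is symmetric, since duality exchanges $\D_g$ and
$\D_{g^{-1}}$.  It is Zariski closed, since $\X_0$ is the zero set of the discriminant
of the ordinary trace form of $\U_g$, computed in the basis of reduced monomials.  By
Proposition~\ref{P:torus}, it does not contain any $g\in T$ with $g(K_\beta^r)\ne\pm1$
for all $\beta>0$, and such $g$ exist.  As $\Gr$ is irreducible, finitely many
translates of $\X$ cannot cover it.

\emph{The conditions of Definition~\ref{D:sph}.}  Condition (1) holds by the definition
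of $\X_0$.  Condition (2) follows from Proposition~\ref{P:trace} and
Lemma~\ref{L:ambi}, and \eqref{E:d} follows from \eqref{E:value}.  For condition (3),
put $M=r^{2N+n}$ and $\bb(V)=\dim V/M$.  A simple module $V$ of degree $g\notin\X$ occurs
$\dim V$ times in $\U_g$.  The sum in (3) is therefore
$M^{-2}\dim\Hom(V,\U_g\otimes\U_h)$.  We saw in the proof of
Proposition~\ref{P:trace} that $\U_g\otimes\U_h$ is free of rank $M$ over $\U_{gh}$, so
this number is $\bb(V)$.

\emph{Basic data.}  No $V_i$ is self-dual, because its degree has $g\neq g^{-1}$.  For
each pair $\{i,i^*\}$, choose any isomorphism $\omega_i$ and define $\omega_{i^*}$ by
\eqref{E:basic}.  Then $\omega_{i^*}(u)(pv)=\omega_i(pv)(pu)=\omega_i(v)(u)$, which is
\eqref{E:basic} for $i^*$.

\emph{Uniqueness.}  Let $(\A,\qd')$ be t-ambi.  Take $V,W\in\A$ of degrees $g,h$ with
$g^{-1}h\notin\X$, and let $V'\in\A$ be a simple quotient of $V^*\otimes W$.  By
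adjunction and semi-simplicity there are morphisms $\iota:W\to V\otimes V'$ and
$\pi:V\otimes V'\to W$ with $\pi\iota=\Id_W$.  The theta graph with these two vertices
gives
$$\qd'(W)/\qd'(V)=\ang{\ptr_R(\iota\pi)}=\qd(W)/\qd(V).$$
Any two objects of $\A$ can be compared in this way with a common $W$, since three
translates of $\X$ do not cover $\Gr$.  So $\qd'/\qd$ is constant, and \eqref{E:d} fixes
the constant.
\end{proof}

\begin{remark}
Theorem~\ref{T:main} is all that the constructions of \cite[Sections~3 and~4]{GP13}
require of $\U$.  Applied to $\D$, they give the modified Turaev--Viro invariant, the
$\hat\Psi$-systems, the equality with the Kashaev type invariant, and the relative
homotopy quantum field theory.  Our proof also makes the edge weights of the state sum
explicit for cyclic modules: if $e\in\U_g$ is an idempotent with $\U_ge\simeq V\in\A$,
then $\qd(V)=c\,r^n\phi_g(e)$.
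\end{remark}

\end{document}
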